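# Trusses and ring extensions by the integers over an arbitrary ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruszkiewicz, Brzeziński and Rybołowicz proved that trusses correspond to extensions of rings $R$ by $\mathbb Z$. They classified these objects when $R$ has zero multiplication or zero annihilator. We strengthen their correspondence by giving a complete invariant for every ring $R$: a single idempotent outer bimultiplication. We deduce a normal form for all nil and all artinian rings, and a counting formula for all finite rings, finite-dimensional algebras and $p$-adic orders. We also prove that a ring of finite rank with finite torsion subgroup carries only finitely many trusses up to isomorphism. As an application, there are $183$ trusses of order $8$, and $6p+178$ of order $p^3$ for odd primes $p$.

## 1. Introduction

### 1.1 Definitions

Let $k$ be a commutative ring with identity. Algebras are associative $k$-algebras, not necessarily unital, and $\operatorname{rad}$ denotes the Jacobson radical. A map $f$ of $k$-modules is *affine* if $f-f(0)$ is linear.

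A *$k$-truss* is a $k$-module with an associative product $\circ$ that is affine in each variable. Isomorphisms are affine bijections preserving $\circ$; they need not fix $0$. For $k=\mathbb Z$ these are the nonempty trusses of [B1], written using a base point. For a field $k$ they are the associative affgebras of [BRR].

The product has a unique expression
$$a\circ b=ab+a\sigma+\sigma b+s, \tag{1}$$
where $ab$ is bilinear, $a\mapsto a\sigma$ and $b\mapsto\sigma b$ are linear, and $s$ is constant. The bilinear part defines an algebra $R$, and we speak of a truss *on* $R$. Let $\operatorname{Tr}(R)$ be the set of isomorphism classes of $k$-trusses on $R$.

A *bimultiplication* of $R$ is a pair $\sigma=(\lambda_\sigma,\rho_\sigma)$ of linear maps, written $\lambda_\sigma a=\sigma a$ and $\rho_\sigma a=a\sigma$, such that
$$\sigma(ab)=(\sigma a)b,\qquad (ab)\sigma=a(b\sigma),\qquad (a\sigma)b=a(\sigma b).$$
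Bimultiplications form a unital algebra $\Omega=\Omega(R)$, with $\lambda_{\sigma\tau}=\lambda_\sigma\lambda_\tau$ and $\rho_{\sigma\tau}=\rho_\tau\rho_\sigma$. Multiplication by $v\in R$ gives the *inner* bimultiplication $\bar v$. Since $\sigma\bar v=\overline{\sigma v}$ and $\bar v\sigma=\overline{v\sigma}$, these form an ideal $\bar R$. Put $\Xi(R)=\Omega/\bar R$. An automorphism $\varphi$ of $R$ acts by $\varphi_*\sigma=(\varphi\lambda_\sigma\varphi^{-1},\varphi\rho_\sigma\varphi^{-1})$.

Call $\sigma$ *permutable* if $\lambda_\sigma\rho_\sigma=\rho_\sigma\lambda_\sigma$. This depends only on its class $[\sigma]\in\Xi(R)$. Let $\mathcal I(R)$ be the set of permutable idempotents of $\Xi(R)$. Finally, let
$$\mathfrak a=\{z\in R:zR=Rz=0\}$$
be the annihilator. It is stable under all bimultiplications.

### 1.2 Previous results

The main theorem of [ABR] (Theorems 3.6, 3.11 and 4.8) identifies trusses on $R$ up to translation with equivalence classes of ring extensions $0\to R\to S\to\mathbb Z\to0$. It identifies $\operatorname{Tr}(R)$ with *weak* equivalence classes, in which automorphisms of $R$ are allowed. Both sides are described by pairs $(\sigma,s)$, subject to equations and taken modulo a nonlinear equivalence relation.

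Apart from unital rings, which carry just one class, [ABR] solves this equivalence problem for two general families.

* If $R^2=0$, then $\operatorname{Tr}(R)$ is the set of ordered decompositions of $(R,+)$ into four summands, up to isomorphism (Theorem 7.5).
* If $\mathfrak a=0$, then $\operatorname{Tr}(R)$ is the set of $\operatorname{Aut}R$-orbits of idempotents of $\Xi(R)$ (Theorem 8.2).

It also lists the $23$ trusses on the group $(\mathbb Z/p)^2$. Other classifications treat trusses on $\mathbb Z$ [B2], trusses on finite cyclic groups [AP], and Boolean trusses [AR]. The correspondence is used over fields in [BW, BRR]. To my knowledge, no classification or finiteness theorem of the generality below has appeared.

### 1.3 New results

The first result strengthens the main theorem of [ABR] and removes the hypotheses from both of its classification theorems.

**Theorem A.** *For every $k$-algebra $R$, sending the truss (1) to $[\sigma]$ gives bijections*
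$$\frac{\{\text{extensions }0\to R\to S\to k\to0\}}{\text{equivalence}}\ \cong\ \frac{\{k\text{-trusses on }R\}}{\text{translation}}\ \cong\ \mathcal I(R).$$
*Consequently $\operatorname{Tr}(R)\cong\mathcal I(R)/\operatorname{Aut}R$. For the truss $T$ given by (1), taking linear parts gives an exact sequence*
$$0\to\{v\in\mathfrak a:\sigma v+v\sigma=v\}\to\operatorname{Aut}T\to\operatorname{Stab}_{\operatorname{Aut}R}[\sigma]\to1 .$$

The first bijection is that of [ABR]. The second says that the constant $s$ can always be supplied and never carries information. Permutability cannot be omitted: when $R^2=0$, any pair of idempotent linear maps, commuting or not, is an idempotent of $\Xi(R)$.

A *Peirce decomposition* of $R$ is a module decomposition $R=\bigoplus_{i,j\in\{0,1\}}R_{ij}$ with $R_{ij}R_{jl}\subseteq R_{il}$ and $R_{ij}R_{j'l}=0$ for $j\ne j'$. Equivalently, it presents $R$ as the ring of a Morita context, with no unitality assumptions. It defines a truss by
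$$a\circ b=ab+(a_{11}+a_{01})+(b_{11}+b_{10}). \tag{2}$$

**Theorem B.** *Suppose that $\operatorname{rad}R$ is nil and $R/\operatorname{rad}R$ is unital or zero. This includes all nil rings and all one-sided artinian rings. Then (2) gives a bijection from the $\operatorname{Aut}R$-orbits of Peirce decompositions with $R_{11}$ nil onto $\operatorname{Tr}(R)$.*

The next result reduces the invariant to a list of integers. Call an algebra *null* if its multiplication is zero.

**Theorem C.** *Let $k$ be a finite product of complete noetherian local rings, and let $R$ be finitely generated as a $k$-module. Write $R=R'\times V$, where $V$ is null and $R'$ has no nonzero null direct factor. Write*
$$\Xi(R')/\operatorname{rad}\Xi(R')\cong\prod_{i=1}^r M_{n_i}(\Delta_i),\qquad V\cong\bigoplus_jV_j^{m_j},$$
*with division rings $\Delta_i$ and pairwise non-isomorphic indecomposable modules $V_j$. Let $W$ be the group of permutations of the $r$ simple factors induced by $\operatorname{Aut}R'$. Then*
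$$\operatorname{Tr}(R)\cong\Big(\prod_{i=1}^r\{0,\dots,n_i\}\Big)\Big/W\ \times\ \prod_j\{c\in\mathbb Z_{\ge0}^4:c_1+c_2+c_3+c_4=m_j\}.$$
*In particular, if $n_\gamma$ denotes the common value of $n_i$ on a cycle $\gamma$, then*
$$|\operatorname{Tr}(R)|=\Big(\frac1{|W|}\sum_{w\in W}\ \prod_{\gamma\text{ cycle of }w}(n_\gamma+1)\Big)\prod_j\binom{m_j+3}{3}.$$

Taking $k=\mathbb Z/n$ covers ordinary trusses on every finite ring. Over $\mathbb Z$, idempotents need not lift and the Krull–Schmidt theorem can fail, but finiteness survives.

**Theorem D.** *Let $R$ be a ring with finite torsion subgroup and $\dim_{\mathbb Q}R\otimes\mathbb Q<\infty$; for example, let $(R,+)$ be finitely generated. Then $\operatorname{Tr}(R)$ is finite. Equivalently, $R$ has only finitely many extensions by $\mathbb Z$ up to weak equivalence. Neither hypothesis can be dropped.*

**Corollary E.**

1. *If $R$ is a finite ring with radical $J$, and the abelian group $J/J^2$ has composition length $\ell$, then $|\operatorname{Tr}(R)|\le4^\ell$. Equality holds for null rings of squarefree order.*
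2. *Up to isomorphism there are $183$ trusses of order $8$, and $6p+178$ trusses of order $p^3$ for each odd prime $p$.*

Theorem A is suggested by the obstruction theory of Hochschild [Ho] and Mac Lane [ML], since the unitalization $k\times k$ of $k$ is separable. We give a direct proof. Peirce decompositions were applied to Boolean trusses in [AR]. The main work for Theorems C and D is to construct enough automorphisms of $R$. Those used in Lemma 4.2 are analogues of central automorphisms of groups.

## 2. Proof of Theorem A

### 2.1 The correspondence of [ABR]

Expand $(a\circ b)\circ c=a\circ(b\circ c)$ and separate the terms according to the variables they contain. This gives eight identities. They say that $R$ is associative, that $\sigma$ is a permutable bimultiplication, and that
$$\sigma^2-\sigma=\bar s,\qquad \sigma s=s\sigma .$$
Call such a pair $(\sigma,s)$ a *datum*, and write $T(\sigma,s)$ for its truss.

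The same identities express associativity of $S=R\oplus kq$ with
$$qa=\sigma a,\qquad aq=a\sigma,\qquad q^2=q+s.$$
The truss is then the coset $q+R$ under the multiplication of $S$. Every extension of $R$ by $k$ has this form, with $q$ any preimage of $1$. Replacing $q$ by $q+v$ replaces the datum by its *translate*
$$(\sigma,s)^v=(\sigma+\bar v,\ s+v^2+\sigma v+v\sigma-v). \tag{3}$$

Substitution in (1) shows that an affine bijection $a\mapsto\varphi(a)+v$ is an isomorphism $T(\sigma',s')\to T(\sigma,s)$ exactly when
$$\varphi\in\operatorname{Aut}R\quad\text{and}\quad(\varphi_*\sigma',\varphi(s'))=(\sigma,s)^v. \tag{4}$$
Thus extensions up to equivalence and trusses up to translation are both given by data modulo (3).

### 2.2 Eliminating the constant

For a permutable $\sigma=(\lambda,\rho)$ put
$$\theta=\lambda+\rho-1,\qquad\delta=\lambda-\rho .$$
These operators commute. If $\sigma^2-\sigma=\bar s$, then for all $a\in R$,
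$$\theta\delta a=sa-as,\qquad(\theta^2+\delta^2)a=a+2(sa+as). \tag{5}$$
In particular, $\theta^2+\delta^2$ is the identity on $\mathfrak a$.

**Lemma 2.1.** *If $[\sigma]\in\mathcal I(R)$, then $\sigma$ belongs to a datum. Any two data with the same class in $\Xi(R)$ are translates of each other.*

*Proof.* Choose $s$ with $\sigma^2-\sigma=\bar s$, and put $d=\delta s$. Then $\bar d=\sigma\bar s-\bar s\sigma=0$, so $d\in\mathfrak a$. By (5), $\theta d=0$, and hence $d=\delta^2d$. The element $s_1=s-\delta d$ satisfies $\bar s_1=\bar s$ and $\delta s_1=0$. So $(\sigma,s_1)$ is a datum.

For the second assertion, a preliminary translation reduces us to data $(\sigma,s)$ and $(\sigma,s')$. Then $z=s'-s$ lies in $\mathfrak a$ and $\delta z=0$, so $z=\theta^2z$. For $v=\theta z\in\mathfrak a$, formula (3) gives $(\sigma,s)^v=(\sigma,s+\theta v)=(\sigma,s')$. ∎

The lemma gives the second bijection of Theorem A. Together with (4), it gives the description of $\operatorname{Tr}(R)$, and it shows that the linear parts of automorphisms of $T$ are exactly the automorphisms of $R$ fixing $[\sigma]$. By (3), translation by $v$ is an automorphism exactly when $v\in\mathfrak a$ and $\theta v=0$. This proves Theorem A. ∎

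## 3. Proof of Theorem B

A *complete system* in a unital ring is a finite tuple of orthogonal idempotents, possibly zero, with sum $1$. We use the following standard fact throughout.

**(F1)** If complete systems $(e_i)$ and $(e_i')$ are congruent modulo an ideal $I$ contained in the radical, then $u=\sum e_i'e_i$ is a unit in $1+I$, and $ue_iu^{-1}=e_i'$ for all $i$.

Peirce decompositions of $R$ are the same as permutable idempotents $\sigma$ of $\Omega$: the component $R_{ij}$ consists of the elements $a$ with $\sigma a=ia$ and $a\sigma=ja$. The truss (2) is $T(\sigma,0)$.

Realize an arbitrary truss on $R$ as $T=q+R\subseteq S$, and let $S^1$ be $S$ with an identity adjoined. The nil ring $J=\operatorname{rad}R=R\cap\operatorname{rad}S^1$ is an ideal of $S^1$. The identity $c$ of the ideal $R/J$ is a central idempotent of $S^1/J$.

The image of $T$ in $S^1/J$ contains exactly one element annihilated by $c$, namely $\eta=(1-c)(q+J)$. This image is closed under multiplication, so $\eta^2=\eta$.

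*An idempotent $e\in T$ has $eRe$ nil if and only if $e+J=\eta$.* Indeed, if $e+J=\eta$, then $eRe\subseteq J$. Conversely, $(e+J)c$ is an idempotent in the image of $eRe$. If $eRe$ is nil, this idempotent is zero, so $e+J=\eta$.

Since $J$ is nil, $\eta$ lifts to an idempotent $e\in S^1$, which necessarily lies in $T$. Using $e$ in place of $q$ puts $T$ in the form (2), with $R_{11}=eRe$ nil. This proves surjectivity.

Now suppose that $T(\sigma',0)\cong T(\sigma,0)$ and that both decompositions have nil $(1,1)$-component. Realize the second truss as $q+R$ with $q^2=q$. By (4), there are $\varphi\in\operatorname{Aut}R$ and an idempotent $e=q+v$ such that $\varphi_*\sigma'$ is multiplication by $e$. Both $q$ and $e$ reduce to $\eta$. By (F1), they are conjugate by a unit of $S^1$. This conjugation restricts to an automorphism of $R$ carrying $\sigma$ to $\varphi_*\sigma'$. This proves injectivity. ∎

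## 4. Two sources of automorphisms

In this section $k$ and $R$ are arbitrary. Let $\Lambda$ be the algebra of linear endomorphisms of $R$ preserving both $R^2$ and $\mathfrak a$. It contains all $\lambda_\sigma$ and $\rho_\sigma$, and it has the ideal
$$C=C(R)=\{f\in\operatorname{End}_kR:\ f(R^2)=0,\ f(R)\subseteq\mathfrak a\}.$$
Every pair of elements of $C$ is a bimultiplication, and $D=C\times C$ is an ideal of $\Omega$. Put
$$\Gamma=\Omega/(\bar R+D).$$
The group $\operatorname{Aut}R$ acts on $\Gamma$, compatibly with the quotient map $\Xi(R)\to\Gamma$.

**Lemma 4.1.** *For all $\sigma,\tau\in\Omega$, we have $\lambda_\sigma\rho_\tau-\rho_\tau\lambda_\sigma\in C$. For each unit $u\in\Omega$, conjugation by $u$ on $\Gamma$ is induced by an automorphism of $R$.*

*Proof.* Both $\lambda_\sigma\rho_\tau$ and $\rho_\tau\lambda_\sigma$ send $ab$ to $(\sigma a)(b\tau)$. Moreover,
$$(\sigma(a\tau))b=(\sigma a)(\tau b)=((\sigma a)\tau)b,\qquad b(\sigma(a\tau))=(b\sigma)(a\tau)=b((\sigma a)\tau).$$
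This proves the first assertion.

The linear bijection $\varphi(a)=u(au^{-1})$ satisfies
$$\varphi(a)\varphi(b)=u\big((au^{-1})(u(bu^{-1}))\big)=u\big(a(bu^{-1})\big)=\varphi(ab).$$
Since $\varphi=\lambda_u\rho_u^{-1}$, the first assertion gives, modulo $C$,
$$\varphi\lambda_\sigma\varphi^{-1}\equiv\lambda_u\lambda_\sigma\lambda_u^{-1},\qquad\varphi\rho_\sigma\varphi^{-1}\equiv\rho_u^{-1}\rho_\sigma\rho_u.$$
Thus $\varphi_*\sigma\equiv u\sigma u^{-1}$ modulo $D$. ∎

We next control the fibres of $\mathcal I(R)\to\Gamma$. Fix a datum $(\sigma,s)$ with $\sigma=(\lambda,\rho)$. The maps $\lambda^2-\lambda$ and $\rho^2-\rho$ are multiplications by $s$, so they annihilate $C$ on both sides. Hence
$$P=k[x,y]/(x^2-x,\ y^2-y)\cong k^4$$
acts on both sides of $C$ by composition, with $x$ acting as $\lambda$ and $y$ as $\rho$. These actions and the product of $C$ make
$$E_\sigma=P\oplus C$$
a unital algebra with $C$ as an ideal. Thus $x$ and $y$ are idempotents of $E_\sigma$, although $\lambda$ and $\rho$ need not be idempotent.

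Call $(f,g)\in D$ *admissible* if $x+f$ and $y+g$ are commuting idempotents of $E_\sigma$. Explicitly, this means
$$\lambda f+f\lambda+f^2=f,\qquad\rho g+g\rho+g^2=g,\qquad[\lambda,g]+[f,\rho]+[f,g]=0. \tag{6}$$
Commuting idempotents $X,Y$ correspond to the complete system
$$\big(XY,\ X(1-Y),\ (1-X)Y,\ (1-X)(1-Y)\big).$$
So admissible pairs correspond to the complete systems in $E_\sigma$ that lift the standard system of $P$.

**Lemma 4.2.**

1. *Every element of $\mathcal I(R)$ with the same image in $\Gamma$ as $\sigma$ is represented by $\sigma+(f,g)$ for an admissible pair $(f,g)$.*
2. *If the systems of two admissible pairs are conjugate by a unit of $E_\sigma$ lying in $1+C$, then the corresponding bimultiplications lie in one $\operatorname{Aut}R$-orbit.*

*Proof.* (1) Choose a representative $\sigma'\in\sigma+D$, and complete it to a datum $(\sigma',s')$ by Lemma 2.1. Let $\theta',\delta'$ be its operators from §2.2. Both $\theta-\theta'$ and $\delta-\delta'$ take values in $\mathfrak a$.

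Put $w=s'-s$. Since $D$ is an ideal, $\bar w\in D$, so $wR+Rw\subseteq\mathfrak a$. Also $\delta w=(\delta-\delta')s'\in\mathfrak a$. By (5),
$$\theta^2w\equiv w\pmod{\mathfrak a}.$$
Let $v=-\theta w$. Then $\bar v=\bar w-\sigma\bar w-\bar w\sigma\in D$, and in particular $v^2\in\mathfrak a$. The constant of the translate $(\sigma',s')^v$ is
$$s'+v^2+\theta'v\equiv s'-\theta^2w\equiv s\pmod{\mathfrak a}.$$
Therefore $\sigma''=\sigma'+\bar v$ is permutable, lies in $\sigma+D$, and satisfies $\sigma''^2-\sigma''=\sigma^2-\sigma$. Writing $\sigma''=\sigma+(f,g)$, these conditions are exactly (6).

(2) Let $1+h$ conjugate $(x+f,y+g)$ to $(x+f',y+g')$. Its inverse also lies in $1+C$, so the linear map $\varphi=\mathrm{id}_R+h$ is bijective. It is an automorphism because $\varphi(a)\varphi(b)=ab=\varphi(ab)$.

The equation $(1+h)(x+f)=(x+f')(1+h)$ reads
$$f+h\lambda+hf=f'+\lambda h+f'h.$$
This is the equation $\varphi(\lambda+f)=(\lambda+f')\varphi$. The same calculation applies to $\rho$. ∎

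## 5. Proof of Theorem C

Under the hypothesis on $k$, finitely generated $k$-modules satisfy the Krull–Schmidt theorem, and every unital module-finite $k$-algebra $A$ is semiperfect [Lam, §§21, 23]. We use these standard consequences.

**(F2)** The ring $A/\operatorname{rad}A$ is semisimple. Complete systems lift modulo every ideal contained in $\operatorname{rad}A$. Every idempotent is a sum of orthogonal idempotents with primitive images in $A/\operatorname{rad}A$. Units lift from every quotient of $A$.

**(F3)** If $K$ is an ideal, every idempotent in $K+\operatorname{rad}A$ lies in $K$. An ideal with no nonzero idempotent lies in $\operatorname{rad}A$.

These facts apply to $\Lambda$, $\Omega$ and $E_\sigma$, which are module-finite because $k$ is noetherian. The decomposition $R=R'\times V$ exists by the ascending chain condition.

### Step 1: algebras without null direct factors

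Suppose $V=0$. An idempotent $z\in C$ gives an algebra decomposition $R=\ker z\times zR$ with $zR$ null. Hence $C$ has no nonzero idempotent, and (F3) gives
$$C\subseteq\operatorname{rad}\Lambda,\qquad C\subseteq\operatorname{rad}E_\sigma,\qquad D\subseteq\operatorname{rad}\Omega .$$
In particular,
$$\Sigma:=\Xi(R)/\operatorname{rad}\Xi(R)=\Gamma/\operatorname{rad}\Gamma\cong\prod_iM_{n_i}(\Delta_i).$$
Assign to each element of $\mathcal I(R)$ the vector of ranks of its image in $\Sigma$.

*Every rank vector occurs.* The ring $\Sigma$ is a direct factor of $\Omega/\operatorname{rad}\Omega$. So any idempotent of $\Sigma$ lifts to an idempotent $\tau\in\Omega$. By Lemma 4.1, $\lambda_\tau$ and $\rho_\tau$ give commuting idempotents in $\Lambda/C$. Lift the associated complete system to $\Lambda$. This yields commuting idempotents $\lambda'\in\lambda_\tau+C$ and $\rho'\in\rho_\tau+C$. Then $(\lambda',\rho')\in\tau+D$ is a permutable idempotent of $\Omega$ with the required image.

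*Elements with the same rank vector lie in one $\operatorname{Aut}R$-orbit.* Their images in $\Sigma$ are conjugate. By (F1) and lifting of units, their images in $\Gamma$ are conjugate under $\Omega^\times$. By Lemma 4.1, we may assume that these images are equal.

Represent the first element by a datum $(\sigma,s)$. By Lemma 4.2(1), the second is represented by $\sigma+(f,g)$ with $(f,g)$ admissible. Since $C\subseteq\operatorname{rad}E_\sigma$, fact (F1) shows that the systems of $(0,0)$ and $(f,g)$ are conjugate under $1+C$. Now apply Lemma 4.2(2).

Automorphisms of $R$ act on rank vectors by permuting coordinates through $W$. Theorem A therefore gives
$$\operatorname{Tr}(R)\cong\Big(\prod_i\{0,\dots,n_i\}\Big)\Big/W.$$

### Step 2: splitting off the null factor

We prove that taking direct products gives a bijection
$$\operatorname{Tr}(R')\times\operatorname{Tr}(V)\longrightarrow\operatorname{Tr}(R). \tag{7}$$

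We have $\operatorname{rad}C=C\cap\operatorname{rad}\Lambda=C\cap\operatorname{rad}E_\sigma$. Thus $C/\operatorname{rad}C$ is an ideal of a semisimple ring and has an identity $\zeta$, possibly zero. Call an idempotent of $C$ *principal* if it maps to $\zeta$. Conjugation by $\operatorname{Aut}R$ preserves principal idempotents. Say that a linear map *commutes with* $\sigma$ if it commutes with both $\lambda_\sigma$ and $\rho_\sigma$.

(a) *The projection $z_0$ onto $V$ is principal.* The ring $(1-z_0)C(1-z_0)\cong C(R')$ has no nonzero idempotent. By (F3), applied to $(1-z_0)\Lambda(1-z_0)$, it lies in $(1-z_0)(\operatorname{rad}\Lambda)(1-z_0)$. Hence $z_0$ maps to $\zeta$.

(b) *For every datum $(\sigma,s)$, some principal idempotent commutes with $\sigma$.* By (F2), refine the standard system of $P$ to a complete system of $E_\sigma$ whose members are primitive modulo the radical. The idempotent $\zeta$ is central in $E_\sigma/\operatorname{rad}E_\sigma$, so it either fixes or annihilates the image of each member. Members of the first kind lie in $C$ by (F3). Their sum is principal and commutes with $x$ and $y$. Hence it commutes with $\sigma$.

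(c) *Any two principal idempotents $z,z'$ are conjugate by an automorphism $u$ of $R$. If both commute with $\sigma$, we can arrange that $u_*\sigma=\sigma$.* By (F1), take
$$u=z'z+(1-z')(1-z)\in1+\operatorname{rad}C.$$
As in Lemma 4.2, this is an automorphism of $R$. It commutes with every map that commutes with $z$ and $z'$.

By (a), (b) and (c), every truss on $R$ is isomorphic to one whose bimultiplication commutes with $z_0$. By (1), such a truss is a product of trusses on $R'$ and $V$. So (7) is surjective.

Suppose two product trusses, with bimultiplications $\sigma_1,\sigma_2$, are isomorphic. By (4), $\varphi_*\sigma_1=\sigma_2+\bar v$ for some $\varphi$ and $v$. The principal idempotents $\varphi z_0\varphi^{-1}$ and $z_0$ both commute with $\sigma_2+\bar v$. By (c), we may modify $\varphi$ so that it commutes with $z_0$ and still satisfies $\varphi_*\sigma_1=\sigma_2+\bar v$. It then restricts to automorphisms of $R'$ and $V$. By Theorem A, the corresponding factor trusses are isomorphic. So (7) is injective.

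### Step 3: the null factor

By Theorem B, $\operatorname{Tr}(V)$ is the set of ordered decompositions of the module $V$ into four summands, up to isomorphism. By Krull–Schmidt, such a decomposition is determined by distributing the $m_j$ copies of each $V_j$ among four places.

Steps 1–3 give the bijection in Theorem C. The counting formula follows from Burnside's lemma. ∎

## 6. Proof of Theorem D

Here $k=\mathbb Z$. We use two published theorems.

* **Corner [Co].** Every unital ring whose additive group is reduced, torsion-free and of finite rank is the endomorphism ring of a torsion-free abelian group of finite rank. Here *reduced* means having no nonzero divisible subgroup.
* **Lady [La].** A torsion-free abelian group of finite rank has only finitely many direct summands up to isomorphism.

Let $\mathcal F$ be the class of abelian groups $G$ with finite torsion subgroup $G_{\rm tor}$ and $\dim_{\mathbb Q}G\otimes\mathbb Q<\infty$. It is closed under subgroups and finite direct sums. For $G\in\mathcal F$, each quotient $G/nG$ with $n\ge1$ is finite. Hence $\operatorname{Hom}(G,G_{\rm tor})$ is finite. This group is the kernel of $\operatorname{End}G\to\operatorname{End}_{\mathbb Q}(G\otimes\mathbb Q)$, so $\operatorname{End}G\in\mathcal F$.

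**Lemma 6.1.** *Let $A$ be a unital ring with additive group in $\mathcal F$, let $K$ be any ideal, and let $m\ge1$. Then $A^\times$ has finitely many conjugation orbits on complete systems of length $m$ in $A/K$.*

*Proof.* If $N$ is a nilpotent ideal, the assertion for $A/N$ and $(K+N)/N$ implies the assertion for $A$ and $K$. This follows from (F1) and lifting of units modulo $N$.

Let $N_1$ be the preimage in $A$ of $\operatorname{rad}(A\otimes\mathbb Q)$, and put $h=|A_{\rm tor}|$. A power of $N_1$ lies in $A_{\rm tor}$, so $hN_1$ is nilpotent. The quotient $A/hN_1$ lies in $\mathcal F$, because $N_1/hN_1$ is finite and $A/N_1$ is torsion-free. We may therefore assume that $A\otimes\mathbb Q$ is semisimple.

Next factor out the nilpotent ideal $\operatorname{rad}(A_{\rm tor})$. The torsion ideal becomes semisimple, hence a finite direct factor, which can be discarded. Thus we may assume that $A$ is torsion-free and that $A_{\mathbb Q}=A\otimes\mathbb Q$ is semisimple. These reductions preserve the condition $K=0$.

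*The case $K=0$.* The maximal divisible subgroup of $A$ is an ideal of $A_{\mathbb Q}$. It is therefore a semisimple direct factor of $A$, and in it complete systems are classified by ranks.

The complementary factor is reduced. By Corner's theorem it is $\operatorname{End}G$ for a torsion-free group $G$ of finite rank. Two complete systems $(e_i)$ and $(e_i')$ in $\operatorname{End}G$ are conjugate whenever $e_iG\cong e_i'G$ for all $i$. Lady's theorem gives finiteness. This proves the case $K=0$ for every unital ring with additive group in $\mathcal F$.

*The general case.* Write $K\otimes\mathbb Q=cA_{\mathbb Q}$ with $c$ a central idempotent, and choose $n\ge1$ with $nc\in K$. The ideal $K'=A\cap(1-c)A_{\mathbb Q}$ satisfies
$$K\cap K'=0,\qquad nA\subseteq K+K'.$$
So $K'$ embeds in $B=A/K$ as a torsion-free ideal of finite index. Hence $B\in\mathcal F$, and by the first case $B^\times$ has finitely many orbits.

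It remains to show that the image of $A^\times$ has finite index in $B^\times$. The kernel of $B^\times\to(B/K')^\times$ has finite index. An element of this kernel and its inverse are represented by $1+a$ and $1+b$ with $a,b\in K'$. Both $a+b+ab$ and $a+b+ba$ lie in $K\cap K'=0$. So $1+a$ is a unit of $A$, as required. ∎

Now let $(R,+)\in\mathcal F$. The additive groups of $\Omega$ and of every $E_\sigma$ lie in $\mathcal F$.

Apply Lemma 6.1 to $\Omega\to\Gamma$ with $m=2$. Together with Lemma 4.1, it shows that $\operatorname{Aut}R$ has finitely many orbits on the idempotents of $\Gamma$. By Theorem A, it now suffices to show that each nonempty fibre of $\mathcal I(R)\to\Gamma$ meets only finitely many $\operatorname{Aut}R$-orbits.

Choose a datum $(\sigma,s)$ whose class lies in the fibre. By Lemma 6.1, $E_\sigma^\times$ has finitely many orbits on complete systems of length four. The units in $1+C$ form the kernel of
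$$E_\sigma^\times\to P^\times\cong\{\pm1\}^4.$$
This subgroup has finite index, so it too has finitely many orbits. Lemma 4.2 now gives the required finiteness.

Finally, consider the null rings on $\bigoplus_{\mathbb N}\mathbb Z$ and on $\bigoplus_p\mathbb Z/p$. Each violates exactly one hypothesis and has infinitely many non-isomorphic direct summands. By Theorem B, each carries infinitely many non-isomorphic trusses. ∎

## 7. Proof of Corollary E

### 7.1 The bound

We use Theorem C. The length $\ell$ is additive over the factors $R'$ and $V$, and $\binom{m+3}{3}\le4^m$. So it suffices to treat $R=R'$. In that case $|\operatorname{Tr}(R)|\le2^n$, where $n=\sum n_i$. We show that $n\le2\ell$.

By (F2), $\Omega$ contains $n$ orthogonal idempotents with nonzero images in $\Sigma$. None of them is inner.

Bimultiplications preserve $J$. Indeed, $R(\sigma J)=(R\sigma)J\subseteq J$ and $R/J$ is unital or zero, so $\sigma J\subseteq J$; the other side is symmetric. Thus $J/J^2$ is both a left and a right $\Omega$-module. At most $\ell$ orthogonal idempotents act nontrivially on each side. It is therefore enough to show that an idempotent $e\in\Omega$ acting as zero on both sides is inner.

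For such an $e$,
$$eJ=e(eJ)\subseteq e(J^2)=(eJ)J.$$
Since $J$ is nilpotent, $eJ=0$. Likewise $Je=0$. Let $f\in R$ lift the identity of $R/J$. Then $ea=(ef)a$ and $ae=(af)e$ for all $a\in R$. For $w=(ef)e$ we obtain
$$wa=(ef)(ea)=ea,\qquad aw=((ae)f)e=ae .$$
So $e=\bar w$, proving the bound. For a null ring of squarefree order, Theorem C gives exactly $4^\ell$. ∎

### 7.2 Trusses of order $p^3$

We use the classification of rings of small order [Ra, AE].

* There are two rings of order $p$: the null ring and $\mathbb F_p$.
* There are eleven rings of order $p^2$. Four are nilpotent. Four are unital: $\mathbb F_{p^2}$, $\mathbb F_p\times\mathbb F_p$, $\mathbb F_p[t]/(t^2)$ and $\mathbb Z/p^2$. The other three have quotient $\mathbb F_p$ by their radical.
* The number $r_3$ of rings of order $p^3$ is $52$ for $p=2$ and $3p+50$ for odd $p$. The number $u_3$ of unital ones is $11$ and $12$, respectively.

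Let $\nu_3$ be the number of nilpotent rings of order $p^3$. By Theorem B, we must count isomorphism classes of Morita contexts
$$\begin{pmatrix}R_{11}&R_{10}\\R_{01}&R_{00}\end{pmatrix}=\begin{pmatrix}A&M\\N&B\end{pmatrix}$$
of order $p^3$ with $A$ nilpotent. Let the orders of $A,M,N,B$ be $p^a,p^m,p^n,p^b$.

Call a context *special* if $B$ has an identity, possibly zero, that acts as the identity on $M$ and $N$. This is equivalent to $[\sigma]=1$. Indeed, such an identity $f$ satisfies $\bar f=1-\sigma$; conversely, if $1-\sigma=\bar w$, then $w_{00}$ is such an identity. By Theorem A, each ring carries exactly one class of trusses with $[\sigma]=1$. So there are $r_3$ special contexts.

The type $(3,0,0,0)$ contributes $\nu_3$ contexts, all special. The type $(0,0,0,3)$ contributes $r_3$, of which $u_3$ are special. The other types are listed below. A starred row is counted twice, since taking opposites exchanges $m$ and $n$.

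| Row | $(a,m,n,b)$ | Contexts | Special |
|---|---|---|---|
| 1* | $(0,3,0,0)$ | 3 | 0 |
| 2* | $(0,2,1,0)$ | 2 | 0 |
| 3* | $(2,1,0,0)$ | 4 | 0 |
| 4* | $(1,2,0,0)$ | 4 | 0 |
| 5* | $(0,2,0,1)$ | 8 | 1 |
| 6* | $(0,1,0,2)$ | 17 | 3 |
| 7* | $(1,1,0,1)$ | 3 | 1 |
| 8 | $(2,0,0,1)$ | 8 | 4 |
| 9 | $(1,0,0,2)$ | 11 | 4 |
| 10 | $(1,1,1,0)$ | 2 | 0 |
| 11 | $(0,1,1,1)$ | 6 | 1 |

To verify the entries, note that a nilpotent ring acts as zero on a group of order $p$, and that no row with $B=0$ is special.

* **Rows 1–2.** All products vanish, so we count abelian groups.
* **Row 3.** The action is zero, and there are four choices of $A$.
* **Row 4.** A generator of $A$ acts by a square-zero endomorphism killed by $p$. On each of $(\mathbb Z/p)^2$ and $\mathbb Z/p^2$ there are two choices, up to conjugacy and rescaling the generator.
* **Row 5.** Null $B$ gives four choices, as in row 4. For $B=\mathbb F_p$, the identity acts by an idempotent killed by $p$. This has rank $0$, $1$ or $2$ on $(\mathbb Z/p)^2$, and is zero on $\mathbb Z/p^2$. Only rank $2$ is special.
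* **Row 6.** We count pairs consisting of $B$ and a homomorphism $B\to\mathbb F_p$. The zero homomorphism gives eleven. Each of the six non-nilpotent rings other than $\mathbb F_{p^2}$ has one nonzero homomorphism up to automorphism. Three of these rings are unital.
* **Row 7.** Either $B$ is null, or $B=\mathbb F_p$ acts as zero or unitally. Only the last case is special.
* **Rows 8–9.** The context is $A\times B$, giving $4\cdot2$ and $1\cdot11$ choices. It is special when $B$ is unital.
* **Row 10.** The actions vanish, and the pairing $M\times N\to A$ is zero or nonzero.
* **Row 11.** Null $B$ gives two choices, as in row 10. For $B=\mathbb F_p$, the equality $(NM)^2=N(MN)M=0$ forces $NM=0$. Each of the two actions is zero or unital. This gives four choices, one of them special.

The column totals are $2\cdot41+27=109$ and $2\cdot5+9=19$. Counting special contexts gives $r_3=\nu_3+u_3+19$. The number of trusses of order $p^3$ is therefore
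$$\nu_3+r_3+109=2r_3-u_3+90.$$
This equals $183$ for $p=2$ and $6p+178$ for odd $p$. ∎
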